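\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Natural tangential star products]{Which Lie Algebras Have a Natural Tangential Star Product?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the dual $\g^*$ of an arbitrary Lie algebra to carry a natural star product which restricts to the regular coadjoint orbits. The condition is a system of linear equations in the enveloping algebra, and each solution yields an explicit star product. For nilpotent Lie algebras we also solve the problem for the family of all orbits. Under a non-degeneracy hypothesis, we decide the question for differential star products of arbitrary order.
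\end{abstract}

\maketitle

\centerline{\bf Introduction}
\medskip

In deformation quantization [3], the functions on a Poisson manifold are given an associative product, with unit $1$, of the form
$$f*g=fg+\tfrac12\{f,g\}\,\nu+\sum_{n\geq2}C_n(f,g)\,\nu^n .$$
Such a star product is \emph{differential} if the cochains $C_n$ are bidifferential operators. It is \emph{natural} [12] if moreover $C_n$ has order at most $n$ in each argument. The products of Moyal, Gutt, Fedosov and Kontsevich are all natural. In particular, natural star products exist on every Poisson manifold [15].

One would like a single star product to quantize the symplectic leaves as well, by restriction. It is then called \emph{tangential}. This can always be arranged on a regular Poisson manifold [16, 17]. The basic singular example is the dual of a Lie algebra $\g$, whose leaves are the coadjoint orbits. There the Gutt product [11] is seldom tangential [2]. Cahen, Gutt and Rawnsley [6] found an obstruction, coming from quadratic invariants, which excludes differential tangential star products for all semisimple Lie algebras and for some nilpotent ones. Weinstein [20] obtained geometric analogues of these two results, in which the star product is replaced by a polarization of the symplectic groupoid $T^*G$. The idea that flat affine structures on the group $G$ govern the problem goes back to his work.

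The positive results are of a different kind. Non-differential tangential products are constructed in [1, 5, 8], using the freeness of $S(\g)$ over its invariants. For nilpotent $\g$, Gammella [9] reduces the existence of a tangential ``well graded'' product, differential or not, to that of a suitable cochain $C_2$. None of these results says which Lie algebras have a differential tangential star product.

We answer this question for natural star products and for all Lie algebras. Let $U_+$ be the augmentation ideal of the enveloping algebra, and $\g_\xi$ the stabilizer of $\xi\in\g^*$. Theorem \ref{main} contains the following statement.

\smallskip
{\sl There is a natural star product on $\g^*$ which restricts to the regular orbits if and only if there is a linear projection $E:U_+\to\g$ such that
$$\la\xi,E(U_+\,\g_\xi)\ra=0\quad\text{for every regular }\xi .$$
If $\g$ is nilpotent, there is one which restricts to all orbits if and only if there is a linear projection $E:U_+\to\g$ such that $E(U_+Z)\subset[\g,Z]$ for every $Z\in\g$.}
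\smallskip

The same theorem covers the algebraic notion of [6, 9], namely linearity over the invariant polynomials. In that case the condition means that the bi-invariant differential operators on $G$ have constant coefficients in some system of local coordinates (Corollary \ref{const}). It forces the invariants to lie in the symmetric algebra of the nilradical (Theorem \ref{structure}).

We first show that certain tangential symbols are the full symbols of tangential operators. This is why no obstruction appears beyond the semiclassical level. Next we study flat charts on $G$ and turn their existence into a linear problem. The main results are proved in Section 3. There we also remove the naturality assumption when the regular stabilizers are dense in their linear span (Theorem \ref{diff}). We do not know whether it can be removed in general. The last section is devoted to examples.

\medskip{\bf Notation:}
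$\g$ is a finite-dimensional real Lie algebra, $G$ its simply connected group, $U$ its enveloping algebra and $I$ the algebra of invariants in $S(\g)$. Elements of $\g$ are viewed as linear functions on $\g^*$, so that the differential $d\Delta(\xi)$ of a function on $\g^*$ lies in $\g$. We write $e^X$ for the function $\xi\mapsto e^{\la\xi,X\ra}$, and $\p_Z$ for the derivative with respect to $X\in\g$ in the direction $Z$. The transpose of an endomorphism $A$ of $\g$ is $A^t$. Our parameter $\nu$ is twice that of [9].

\section{Tangential operators and their symbols}

Three notions of tangentiality will be treated together.

\begin{definition}\label{leaves}
We fix a cone $\Omega\subset\g^*$, divided into \emph{leaves} whose conormal space at $\xi$ is denoted by $N_\xi\subset\g$, in one of the following ways.
\begin{itemize}
\item[(K)] A graded subalgebra $K$ of $I$ is given, $N_\xi=\{d\Delta(\xi):\Delta\in K\}$, and $\Omega$ is the set where $\dim N_\xi$ is maximal. The leaves are the connected components of the level sets of $K$ in $\Omega$.
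\item[(R)] The leaves are the orbits of maximal dimension, $\Omega$ is their union, and $N_\xi=\g_\xi$.
\item[(A)] The leaves are all the orbits, $\Omega=\g^*$, and $N_\xi=\g_\xi$.
\end{itemize}
We call (K) and (R) the \emph{regular cases}.
\end{definition}

In each case the leaves are unions of orbits, positive dilations permute them, and $N_{t\xi}=N_\xi$ for $t>0$. In the regular cases they form an analytic foliation of the dense open set $\Omega$. A \emph{first integral} is then a locally defined analytic function $\Delta$ with $d\Delta(\xi)\in N_\xi$. Every element of $N_\xi$ is the differential at $\xi$ of a first integral.

\begin{definition}
A differential operator $P$ is \emph{tangential} if $Pf$ vanishes on every open piece of a leaf on which $f$ vanishes. A differential star product is tangential if all the operators $C_n(\cdot,g)$ and $C_n(f,\cdot)$ are tangential.
\end{definition}

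In the regular cases, $P$ is tangential if and only if it commutes with the first integrals. In case (K), this amounts to commuting with $K$, so that $K=I$ gives the notion used in [6, 9]. For nilpotent $\g$, the choices $K=I$ and (R) give the same tangential operators, because the invariant polynomials separate the generic orbits.

We put
$$W=\bigcup_{\xi\in\Omega}N_\xi,\qquad F=\text{the linear span of }W,$$
$$\h=\{A\in\operatorname{End}(\g):\ \la\xi,AZ\ra=0\ \text{ for all }\xi\in\Omega,\ Z\in N_\xi\}.$$
The set $W$ is stable under $\Ad G$, so $F$ is an ideal. In case (K), it is the smallest subspace such that $K\subset S(F)$. In case (R), it is the Frobenius semiradical of Ooms [18]. The condition $A\in\h$ says that the vector field $\xi\mapsto A^t\xi$ is tangent to the leaves. Hence $\h$ is a Lie algebra containing $\ad\g$. In case (A), $\la\xi,AZ\ra$ must vanish whenever $\xi$ kills $[\g,Z]$, so
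\begin{equation}\label{hA}
\h=\{A:\ AZ\in[\g,Z]\ \text{ for all }Z\in\g\}.
\end{equation}

The \emph{symbol} $p(\xi,X)$ of a differential operator $P$ is defined by $Pe^X=p(\xi,X)e^X$. For a function $\Delta$, the commutator $[P,\Delta]$ has symbol
\begin{equation}\label{comm}
\sum_{j\geq1}\delta_jp,\qquad
\delta_j=\sum_{|\alpha|=j}\frac1{\alpha!}\,(\p_\xi^\alpha\Delta)\,\p_X^\alpha .
\end{equation}
In particular $\delta_1=\p_{d\Delta(\xi)}$. If $\Delta$ is a first integral, then $d\Delta$ takes its values in $F$, and all the $\delta_j$ differentiate only in directions belonging to $F$.

A function $p(\xi,X)$, polynomial in $X$, is called a \emph{tangential symbol} if
\begin{equation}\label{tansym}
\p_Zp(\xi,X)=0\qquad(\xi\in\Omega,\ Z\in N_\xi).
\end{equation}
If $P$ is tangential of order at most $n$, the part of degree $n$ in $X$ of its symbol is a tangential symbol. To see this, apply \eqref{comm} to a function $\Delta$ vanishing on the leaf near $\xi$, with $d\Delta(\xi)=Z$.

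An operator $P$ with smooth coefficients near $0$ has homogeneous Taylor components $P^{(j)}$, which map $S^k(\g)$ to $S^{k+j}(\g)$. The conjugate of $P$ by the dilation of ratio $t$ has the asymptotic expansion $\sum t^jP^{(j)}$ as $t\to0^+$. Tangentiality is preserved by dilations, and it is a linear condition on the values of the coefficients at each point. Therefore the $P^{(j)}$ are tangential if $P$ is. For the same reason, the Taylor components at $\xi=0$ of a tangential symbol are tangential symbols.

The next lemma is in the spirit of the identities of Gordan and Noether [10] for forms with vanishing Hessian.

\begin{lemma}\label{square}
In the regular cases, $\h F\subset F$. If $\Gamma:\g\times\g\to\g$ is symmetric and bilinear, and $\Gamma(Y,\cdot)\in\h$ for all $Y$, then for every $Z\in W$
$$\Gamma(Z,Z)=0\qquad\text{and}\qquad\Gamma(Z,\cdot)^2=0 .$$
\end{lemma}

\begin{proof}
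Let $\Delta$ be a first integral, $Z=d\Delta(\xi)$, and let $B:\g^*\to\g$ be the Hessian of $\Delta$ at $\xi$. It is symmetric, with image in $F$. For $A\in\h$, differentiating the identity $\la\xi,A\,d\Delta(\xi)\ra=0$ gives
\begin{equation}\label{hess}
AZ=-B(A^t\xi).
\end{equation}
This proves $\h F\subset F$. Now take $A=\Gamma(Z,\cdot)$. For all $Y$ we have $\la\xi,AY\ra=\la\xi,\Gamma(Y,Z)\ra=0$. Thus $A^t\xi=0$, and \eqref{hess} gives $\Gamma(Z,Z)=0$.

Since this holds for all $\xi$, we may differentiate it, and we find $AB=0$. On the other hand $AY=\Gamma(Y,Z)$ lies in the image of $B$, by \eqref{hess} applied to $\Gamma(Y,\cdot)$. Hence $A^2=0$.
\end{proof}

\begin{proposition}\label{lift}
Assume that we are in a regular case, or that $\g$ is nilpotent. Let $v:\g\to\g$ be a polynomial map whose differential $dv(X)$ belongs to $\h$ for all $X$. Then the operator $P$ with symbol $p(\xi,X)=\la\xi,v(X)\ra$ is tangential.
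\end{proposition}

\begin{proof}
Choose a basis $(e_i)$ of $\g$, and write $x_i=\la\xi,e_i\ra$ and $X=\sum X^ie_i$.

\smallskip\noindent{\bf First case:} the regular cases. Let $\Delta$ be a first integral and put $D=\sum_i\p_{x_i}\p_{X^i}$. The Leibniz rule gives
\begin{equation}\label{rec}
D\,\delta_j-\delta_jD=(j+1)\,\delta_{j+1}.
\end{equation}
The function $Dp$ is the divergence of $v$, and it depends only on $X$. Lemma \ref{square} applies to $\Gamma=d^2v(X)$ and shows that
$$\p_Z(Dp)=\tr\Gamma(Z,\cdot)=0\qquad(Z\in W).$$
So $Dp$ is constant along $F$, and $\delta_jDp=0$ for all $j\geq1$. We have $\delta_1p=0$ by hypothesis. By \eqref{rec} and induction, $\delta_jp=0$ for all $j$. Thus $[P,\Delta]=0$.

\smallskip\noindent{\bf Second case:} (A), with $\g$ nilpotent. Take a basis such that $[\g,e_j]$ lies in the span of $e_1,\dots,e_{j-1}$. By \eqref{hA}, the component $v^i$ of $v$ depends only on the $X^j$ with $j>i$.

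Let $O$ be an orbit. By the parametrization of orbits [7, Theorem 3.1.4], there is a set $J$ of indices such that the $x_j$, $j\in J$, are global coordinates on $O$, and such that each $x_i$ restricts on $O$ to a polynomial $\gamma_i$ in the $x_j$ with $j\in J$, $j\leq i$. The functions vanishing on $O$ form the ideal generated by the $x_i-\gamma_i$, $i\notin J$. Let $\Delta$ be one of these generators.

The coefficients of the operators $\delta_j$ depend only on the variables indexed by $J$. So \eqref{rec} remains true with $D$ replaced by $D'=\sum_{j\in J}\p_{x_j}\p_{X^j}$. The restriction of $p$ to $O$ is $p_O=\sum_i\gamma_iv^i$, and
$$D'p_O=\sum_{j\in J}\sum_i\frac{\p\gamma_i}{\p x_j}\,\frac{\p v^i}{\p X^j}=0,$$
because the first factor vanishes for $j>i$ and the second for $j\leq i$. Also $\delta_1p_O=0$, since $d\Delta(\xi)\in\g_\xi$ for $\xi\in O$. By induction, $\delta_jp_O=0$ for all $j$. Hence $P(\Delta f)=\Delta Pf+[P,\Delta]f$ vanishes on $O$ for every $f$.
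\end{proof}

\section{Flat charts}

By a \emph{chart} we mean a formal diffeomorphism $u:(G,1)\to(\g,0)$ whose differential at $1$ is the identity. It is \emph{odd} if $u(g^{-1})=-u(g)$. In the coordinate $X=u(g)$, the left-invariant vector field defined by $Y\in\g$ takes the form $v_Y(X)=M(X)Y$, where $M$ is a formal series with values in $\operatorname{End}(\g)$. We have
\begin{equation}\label{frame}
v_Y(0)=Y,\qquad[v_Y,v_{Y'}]=v_{[Y,Y']}.
\end{equation}
Conversely, by Lie's theorems, a linear family of formal vector fields satisfying \eqref{frame} comes from a unique chart.

Let $\m$ be the ideal of formal functions on $G$ vanishing at $1$, and let $\HH$ be the group $\exp(\h\otimes\m)$. It contains the series $g\mapsto\Ad g$.

\begin{definition}
A chart is \emph{flat} if its matrix $M$ belongs to $\HH$.
\end{definition}

Let $\mathcal E$ be the Euler vector field of a chart. Its components in the left-invariant frame are given by the $\g$-valued function $e=M^{-1}X$.

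\begin{proposition}\label{flat}
For a chart, the following are equivalent:
\begin{itemize}
\item[(i)] the chart is flat;
\item[(ii)] for every $Y$, the series $dv_Y$ has its coefficients in $\h$;
\item[(iii)] the endomorphism $Y\mapsto v_Y(e)-Y$ has its coefficients in $\h$.
\end{itemize}
In case {\rm(K)}, they are also equivalent to
\begin{itemize}
\item[(iv)] $\Delta(M^t\xi)=\Delta(\xi)$ for all $\Delta\in K$.
\end{itemize}
\end{proposition}

Condition (iv) says that the bi-invariant symmetric tensors on $G$ defined by $K$ are parallel for the flat torsion-free connection of the chart.

\begin{proof}
Put $\theta(Y)=M^{-1}v_Y(M)$, and extend $\theta$ linearly over functions. The bracket relation in \eqref{frame} reads
\begin{equation}\label{torsion}
\theta(Y)Y'-\theta(Y')Y=[Y,Y'].
\end{equation}
We have $dv_Y(MY')=M\theta(Y')Y$ and $v_Y(e)=Y-\theta(Y)e$. Using \eqref{torsion}, we obtain
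\begin{equation}\label{two}
dv_Y=M\big(\theta(Y)-\ad Y\big)M^{-1},\qquad
v_Y(e)-Y=\big(\ad e-\theta(e)\big)Y .
\end{equation}
Note that $\theta(e)=M^{-1}\mathcal E(M)$. If $M\in\HH$, then $\theta$ takes its values in $\h$, and (ii) and (iii) follow. So does (iv), since the vector fields defined by $\h$ kill $K$.

Suppose that $M\notin\HH$. Dividing $M$ by elements of $\HH$, degree by degree, we arrive at
$$M=M_0\,(1+B+\cdots),\qquad M_0\in\HH,$$
where $B$ is homogeneous of some degree $k\geq1$ in $X$ and does not take all its values in $\h$. Modulo series with coefficients in $\h$, \eqref{two} gives
$$dv_Y\equiv\p_YB\pmod{\m^k},\qquad\theta(e)\equiv kB\pmod{\m^{k+1}}.$$
So (ii) and (iii) fail. Finally, the term of degree $k$ in $\Delta(M^t\xi)-\Delta(\xi)$ is $\la\xi,B\,d\Delta(\xi)\ra$, so (iv) fails too.
\end{proof}

Condition (i) is not linear in the chart, but (iii) is affine in its Euler field. The use of Euler-like vector fields to produce normal forms is a known device; see for instance [4].

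\begin{proposition}\label{proj}
A flat chart exists if and only if there is a linear map $E:U_+\to\g$ such that
\begin{equation}\label{crit}
E|_\g=\operatorname{Id},\qquad\la\xi,E(aZ)\ra=0\quad(a\in U_+,\ \xi\in\Omega,\ Z\in N_\xi).
\end{equation}
In that case there is an odd flat chart.
\end{proposition}

\begin{proof}
Let $U$ act on formal functions by left-invariant operators. The formula $E(a)=(a\,e)(1)$ identifies the formal vector fields vanishing at $1$, given by their components $e$, with the linear maps $E:U_+\to\g$. The condition $E|_\g=\operatorname{Id}$ means that the linear part of the field is the identity. Such a field $\mathcal E$ is the Euler field of exactly one chart. Indeed $\mathcal E-1$ is invertible on $\m^2$, so the equation $\mathcal Eu=u$ has a unique solution with the prescribed linear term.

A formal function takes its values in $\h$ if and only if its images under all $a\in U$ do so at $1$. For the function in Proposition \ref{flat}(iii), the value obtained is $0$ if $a=1$, and it is $Y\mapsto E(aY)$ if $a\in U_+$. Hence the chart is flat exactly when \eqref{crit} holds.

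If $u$ is flat, so is $\tilde u(g)=-u(g^{-1})$, whose matrix is $M(g^{-1})\Ad g$. The Euler fields of $u$ and $\tilde u$ are exchanged by the inversion of $G$. Their mean is invariant under inversion and still satisfies \eqref{crit}. By uniqueness, its chart is odd.
\end{proof}

In the regular cases, only the ideal $F$ matters. Let $G_F$ be the corresponding subgroup.

\begin{lemma}\label{reduce}
In the regular cases, let $u_F$ be a chart of $G_F$ whose matrix $M_F$ belongs to $\exp(\h|_F\otimes\m)$. Then
$$u\big(\exp(y/2)\,f\,\exp(y/2)\big)=y+u_F(f),$$
where $f\in G_F$ and $y$ lies in a fixed complement of $F$, is a flat chart of $G$. It is odd if $u_F$ is odd, and analytic if $u_F$ is analytic.
\end{lemma}

\begin{proof}
For $Y\in F$ we have $MY=M_F(f)\Ad(\exp(y/2))Y$. So $M$ agrees on $F$ with an element $M_0$ of $\HH$, and $\log(M_0^{-1}M)$ vanishes on $F$. But every endomorphism which vanishes on $F$ belongs to $\h$. Hence $M\in\HH$. The last assertion is clear.
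\end{proof}

\section{Tangential deformations of $S(\g)$}

As in [9], a star product on $\g^*$ is \emph{graded} if each $C_n$ is homogeneous of degree $-n$ on $S(\g)$ and $C_n(f,g)=(-1)^nC_n(g,f)$.

\begin{theorem}\label{main}
Let $\g$ be any Lie algebra in the regular cases, and a nilpotent Lie algebra in case {\rm(A)}. The following are equivalent:
\begin{itemize}
\item[(a)] some neighbourhood of $0$ in $\g^*$ carries a natural tangential star product;
\item[(b)] $\g^*$ carries a natural, graded, tangential star product equivalent to the Gutt product;
\item[(c)] $G$ has a flat chart;
\item[(d)] there is a linear map $E:U_+\to\g$ satisfying \eqref{crit}.
\end{itemize}
If $m(X,Y)$ is the group law in an odd flat chart, a product as in {\rm(b)} is given by
\begin{equation}\label{star}
e^X*e^Y=e^{\,m(\nu X,\nu Y)/\nu}.
\end{equation}
\end{theorem}

\begin{proof}
We know from Proposition \ref{proj} that (c) and (d) are equivalent, and (b) obviously implies (a).

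\smallskip
1) Let us prove that (c) implies (b). Take an odd flat chart $u$. Formula \eqref{star} defines bidifferential operators, whose symbols are the coefficients of the powers of $\nu$ in
$$\exp\la\xi,\ \nu^{-1}m(\nu X,\nu Y)-X-Y\ra .$$
The product is associative with unit $1$, because $m$ is a group law. A term of $m(X,Y)-X-Y$ has bidegree $(i,j)$ with $i,j\geq1$, and it comes with the factor $\nu^{i+j-1}$. Hence $C_n$ has order at most $n$ in each argument and is homogeneous of degree $-n$.

Since $u$ is odd, $m(-X,-Y)=-m(Y,X)$. This gives the parity of $C_n$. It also shows that the quadratic term of $m$ is skew-symmetric, hence equal to $\frac12[X,Y]$, so that $C_1=\frac12\{\,,\}$. The Gutt product is \eqref{star} for the exponential chart. The operator $e^X\mapsto e^{u(\exp\nu X)/\nu}$ is a differential equivalence from it to $*$.

Write $R_g$ for the operator $f\mapsto f*g$. For $Y\in\g$, differentiating \eqref{star} shows that $R_Y$ has symbol $\la\xi,v_Y(\nu X)\ra$. By Proposition \ref{flat}(ii), Proposition \ref{lift} applies to each homogeneous term of $v_Y$. So $R_Y$ is tangential.

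By induction on the degree, every polynomial is a combination over $\R[\nu]$ of $*$-products of elements of $\g$. Since $R_{g*g'}=R_{g'}R_g$, the operators $C_n(\cdot,g)$ are tangential for polynomial $g$. They are then tangential for all $g$, because at a given point they involve only a finite jet of $g$. The other argument is handled by parity.

\smallskip
2) Let us now prove that (a) implies (c). Here the star product is not assumed to be graded or equivalent to the Gutt product. We use its semiclassical symbols, as in [14].

For $Y\in\g$, let $s_Y(\xi,X)$ be the formal sum over $n$ of the parts of degree $n$ in $X$ of the symbols of $C_n(\cdot,Y)$. Then $s_Y(\xi,0)=\la\xi,Y\ra$. Consider the canonical bracket
$$\{p,q\}=\sum_i\big(\p_{x_i}p\,\p_{X^i}q-\p_{x_i}q\,\p_{X^i}p\big).$$
By associativity,
$$[R_Y,R_{Y'}]=R_{Y'*Y-Y*Y'}=-\nu R_{[Y,Y']}+\sum_{k\geq2}\nu^kR_{w_k}$$
for some functions $w_k$. Compare the terms of order $n$ in the coefficients of $\nu^{n+1}$. By naturality the $R_{w_k}$ do not contribute, and we obtain
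\begin{equation}\label{real}
\{s_Y,s_{Y'}\}=s_{[Y,Y']}.
\end{equation}

Replace $s_Y$ by its Taylor series at $\xi=0$. Then \eqref{real} still holds, and all the bihomogeneous components of $s_Y$ are tangential symbols. Write $s_Y=s^0_Y+s^1_Y+\cdots$ according to the degree in $\xi$. The series $s^0_Y$ depends only on $X$, vanishes at $0$, and is constant along $F$ by \eqref{tansym}. In case (A) we have $F=\g$, so $s^0=0$.

We claim that in the regular cases we can reduce to $s^0=0$. Otherwise let $\alpha_Y$ be the term of $s^0_Y$ of degree $k$, where $k\geq1$ is the lowest degree occurring in $s^0$. The terms of \eqref{real} of degree $0$ in $\xi$ and $k-1$ in $X$ give $\p_Y\alpha_{Y'}=\p_{Y'}\alpha_Y$. So $\alpha_Y=\p_Y\phi$ for a homogeneous polynomial $\phi(X)$ of degree $k+1$. For $Z\in F$, we have $\p_Y\p_Z\phi=\p_Z\alpha_Y=0$ for all $Y$. As $\p_Z\phi$ is homogeneous of degree $k\geq1$, it vanishes. Thus $\phi$ is a tangential symbol.

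Condition \eqref{tansym} says that $\{\Delta,p\}=0$ for all first integrals $\Delta$. By the Jacobi identity, tangential symbols are closed under the bracket. Therefore the Poisson automorphism
$$\exp\{\phi,\cdot\}:\quad p(\xi,X)\longmapsto p(\xi-d\phi(X),X)$$
preserves \eqref{real} and the tangentiality of all components. It changes $s_Y$ only in degrees at least $k$ in $X$, and it removes $\alpha_Y$ from $s^0_Y$. We repeat the operation with increasing $k$. The process converges, which proves the claim.

Once $s^0=0$, the part of \eqref{real} which is linear in $\xi$ reads $\{s^1_Y,s^1_{Y'}\}=s^1_{[Y,Y']}$. Writing $s^1_Y=\la\xi,v_Y(X)\ra$, we obtain formal vector fields which satisfy \eqref{frame}, and hence a chart. Condition \eqref{tansym} for $s^1_Y$ says that $dv_Y$ has its coefficients in $\h$. By Proposition \ref{flat}, the chart is flat.
\end{proof}

\begin{remark}
Step 2) does not use nilpotency, so (d) is necessary in case (A) for every Lie algebra.

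Condition (d) can be decided by a finite computation. Let $\h^\perp$ be the span of the tensors $\xi\otimes Z$, $Z\in N_\xi$, and let $U$ act on the second factor of $\g^*\otimes U$. A solution of \eqref{crit} is a linear form on $\g^*\otimes U_+$ which is the trace on $\g^*\otimes\g$ and which vanishes on $U_+\h^\perp$. So (d) holds if and only if
$$\tr=0\quad\text{on}\quad(\g^*\otimes\g)\cap U_+\h^\perp .$$
Since $U_+\h^\perp$ is a finitely generated submodule of a free $U$-module, this intersection can be computed from $\h$ with Gr\"obner bases [13].
\end{remark}

The criterion has strong consequences for the structure of $\g$.

\begin{theorem}\label{structure}
In the regular cases, the conditions of Theorem \ref{main} hold whenever $[F,[F,F]]=0$. Conversely, if they hold, then
\begin{itemize}
\item[(i)] $(\ad Z)^3=0$ for every $Z\in W$;
\item[(ii)] $G$ has an odd flat chart which is analytic near $1$;
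\item[(iii)] $F$ is contained in the nilradical of $\g$.
\end{itemize}
\end{theorem}

\begin{proof}
If $[F,[F,F]]=0$, the exponential chart of $G_F$ has matrix
$$M_F=(1+\tfrac12\ad X)|_F=\exp(\tfrac12\ad X)|_F,$$
and Lemma \ref{reduce} applies.

Conversely, take an odd flat chart. By \eqref{torsion}, the map
$$\Gamma(Y,Y')=\theta(Y)Y'-\tfrac12[Y,Y']$$
is symmetric, and its Taylor coefficients satisfy the hypothesis of Lemma \ref{square}. For $Z\in W$ we get $\theta(Z)Z=0$, that is,
\begin{equation}\label{lines}
v_Z\big(v_Z(u)\big)=M\theta(Z)Z=0 .
\end{equation}

(i) The span of the elements $Z^2\in U$, $Z\in W$, is stable under $\ad\g$. So the left ideal which it generates is two-sided. This ideal kills $u$ by \eqref{lines}, and it contains
$$Y'=(\ad Z)^3Y=Z^3Y-3Z^2YZ+3ZYZ^2-YZ^3 .$$
Hence $Y'=v_{Y'}(u)(1)=0$.

(ii) Since $\h F\subset F$, the matrix $M$ preserves $F$. So the fields $v_Y$, $Y\in F$, are tangent to $F$, and $u$ restricts to a chart $u_F$ of $G_F$. Choose a basis $Z_1,\dots,Z_r$ of $F$ inside $W$. Lemma \ref{square}, applied to $d^2v_Y$, gives $\p_{Z_i}^2v_Y=0$ for all $i$. Therefore the restrictions of the $v_Y$ to $F$ are polynomial, and $u_F$ is analytic. Now use Lemma \ref{reduce}.

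(iii) For $Z\in W$, Lemma \ref{square} and (i) give
$$\tr\theta(Z)|_F=\tr\Gamma(Z,\cdot)|_F+\tfrac12\tr(\ad Z)|_F=0 .$$
So the polynomial $\det M_F$ is killed by the $v_{Z_i}$, and it is equal to $1$. Consequently the polynomial vector fields $v_Y$, $Y\in F_{\mathbb C}$, form a basis of the tangent space at every point of the vector space $F_{\mathbb C}$. By \eqref{lines}, the $v_{Z_i}$ are locally nilpotent derivations, so their complex multiples are complete.

A theorem of Palais [19] states that a finite-dimensional Lie algebra of vector fields generated by complete fields comes from an action of its simply connected group. Here the group has Lie algebra $F_{\mathbb C}$, and all its orbits are open. Thus the action is transitive with discrete stabilizers, and the group covers the vector space $F_{\mathbb C}$. It is therefore contractible. A contractible complex Lie group is solvable, since a non-trivial Levi factor has non-zero $\pi_3$.

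So the ideal $F$ lies in the radical of $\g$. By (i), it is spanned by $\ad$-nilpotent elements, and the $\ad$-nilpotent elements of the radical form the nilradical.
\end{proof}

\begin{corollary}\label{const}
There is a natural star product on $\g^*$ which is bilinear over $I$ if and only if $G$ has analytic coordinates near $1$ in which all bi-invariant differential operators have constant coefficients.
\end{corollary}

\begin{proof}
We are in case (K) with $K=I$. Take the chart of Theorem \ref{structure}(ii), and identify $f\in S(\g)$ with the distribution $\varphi\mapsto(f(\p_X)\varphi)(0)$. For $\nu=1$, the product \eqref{star} becomes the convolution of distributions supported at $1$, that is, the product of $U$. For $\Delta\in I$ we have $f*\Delta=\Delta*f=\Delta f$. So $\Delta$ is central, and the corresponding bi-invariant operator is $\Delta(\p_X)$. The leading term of any central element is invariant. By induction on the degree, we obtain in this way the whole centre of $U$.

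Conversely, after an affine change we may assume that the given coordinates form a chart. For homogeneous $\Delta\in I$, the function $\Delta(M^t\xi)$ is the principal symbol of a bi-invariant operator. So it does not depend on $X$, and Proposition \ref{flat}(iv) holds.
\end{proof}

We now drop all assumptions on the order of the cochains. The hypothesis of the next theorem holds, for instance, as soon as some first integral has a Hessian of rank $\dim F$ at some point.

\begin{theorem}\label{diff}
In the regular cases, assume that $W$ is Zariski dense in $F$. The following are equivalent:
\begin{itemize}
\item[(a)] some neighbourhood of $0$ carries a differential star product whose cochain $C_2$ is tangential;
\item[(b)] $\g^*$ carries a natural, graded, tangential star product;
\item[(c)] $[F,[F,F]]=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{structure}, it remains only to show that (a) implies (c).

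Let us first prove that a tangential operator $P$ which is homogeneous of degree $-1$ kills $S(F)$. Restrict its symbol to $X\in F$, and write this restriction as a finite sum of terms $p_k$ of degree $k$ in $\xi$ and $k+1$ in $X$. Suppose that the sum is not zero, and let $p_k$ be its last non-zero term.

For a first integral $\Delta$, the $\delta_j$ differentiate only along $F$, so \eqref{comm} gives $\delta_1p_k=0$. Put $Z_0=d\Delta(\xi_0)$. For $\xi$ near $\xi_0$,
$$p_k(\xi,Z_0)=p_k\big(\xi,Z_0-d\Delta(\xi)\big)=O\big(|\xi-\xi_0|^{k+1}\big).$$
The left side is a polynomial of degree $k$ in $\xi$, so it vanishes identically. This holds for every $Z_0\in W$. By density $p_k=0$, a contradiction.

Now let $X,Y,Y'\in F$. Associativity at order $\nu^2$ gives
\begin{multline*}
\tfrac14\big([X,[Y,Y']]-[[X,Y],Y']\big)\\
=C_2(XY,Y')+C_2(X,Y)\,Y'-C_2(X,YY')-X\,C_2(Y,Y').
\end{multline*}
Take the linear terms of the Taylor series at $0$. On the right, they involve only the components of degree $-1$ of the operators $C_2(\cdot,Y)$, $C_2(\cdot,Y')$ and $C_2(X,\cdot)$, applied to elements of $S(F)$. These components are tangential, so the result is zero. The left side is $\frac14[Y,[X,Y']]$, and (c) follows.
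\end{proof}

If $K$ is generated by one quadratic invariant, $W$ is automatically dense in $F$. This is the situation of the obstruction in [6]. Theorem \ref{diff} extends it to invariants of any degree and provides a converse.

\section{Applications and examples}

Let us begin with the three nilpotent Lie algebras studied in [9]. For each of them we take for $K$ the algebra generated by the invariants listed there.

\smallskip
$\bullet$ For $\g_{5,4}$ and $\g_{6,12}$, there is a quadratic invariant which is non-degenerate on $F$, and $F$ is three-step nilpotent. Theorem \ref{diff} shows that there is no differential tangential star product. For $\g_{5,4}$ this is known [1, 6].

\smallskip
$\bullet$ The algebra $\g_{6,14}$ has the non-zero brackets
$$[X_6,X_5]=X_4,\quad[X_6,X_4]=X_3,\quad[X_6,X_3]=X_2,$$
$$[X_5,X_4]=X_2,\quad[X_5,X_2]=-X_1,\quad[X_4,X_3]=X_1 .$$
Its invariants are generated by $X_1$ and the cubic
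$$\Delta=\tfrac13X_2^3-\tfrac12X_1X_3^2+X_1X_2X_4-X_1^2X_6,$$
so quadratic invariants give no obstruction. The ideal $F$ is spanned by $X_1,X_2,X_3,X_4,X_6$. The components of $d\Delta$ along $X_2,X_3,X_4,X_6$ are
$$x_2^2+x_1x_4,\quad-x_1x_3,\quad x_1x_2,\quad-x_1^2 .$$
They are algebraically independent, so $W$ is dense in $F$. Since $[X_6,[X_6,X_4]]=X_2\neq0$, there is no differential tangential star product. In particular, the differential tangential cochain found in [9] on the regular set cannot be replaced by one which is smooth at the origin.

\medskip
Theorem \ref{structure}(iii) excludes natural tangential star products as soon as one invariant does not belong to the symmetric algebra of the nilradical. This applies to the Euclidean and Poincar\'e algebras in dimension at least $3$. It also applies to $\mathfrak{sl}_n\ltimes\R^n$, $n\geq2$, whose invariants are generated by one polynomial of degree $n(n+1)/2$ involving the $\mathfrak{sl}_n$ variables.

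In the other direction, the invariants of the algebra of strictly upper triangular matrices are polynomials in the upper right corner minors, which involve only an abelian ideal. So this algebra has, in every size, a natural star product which restricts to the regular orbits.

\medskip
Suppose next that $\g=\mathfrak a\oplus\mathfrak b$ as a vector space, where $\mathfrak a$ and $\mathfrak b$ are abelian subalgebras. For $g=\exp b\,\exp a$ we have
$$g^{-1}dg=\Ad(\exp(-a))(da+db).$$
Hence the chart $u(g)=a+b$ has matrix $M=\Ad(\exp a)$, and it is flat in all three cases. If $\g$ is nilpotent, it therefore has a natural star product which restricts to every orbit. The standard filiform algebras are of this type.

This family also shows that the density hypothesis of Theorem \ref{diff} cannot be omitted. Consider the commutative algebra
$$R=R_1\oplus R_2\oplus R_3,\qquad R_k=\Lambda^k\R^3\otimes\Lambda^k\R^4,$$
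and let $\g=R\times R$ with the bracket $[(r,s),(r',s')]=(0,rs'-r's)$. This Lie algebra is nilpotent and is the sum of two abelian subalgebras. The stabilizer of $(\lambda',\lambda)\in\g^*$ is $J\times J$, where $J=\{r:\lambda(rR)=0\}$.

For generic $\lambda$, the restriction of $\lambda$ to $R_3$ is given by a non-zero $3$-form on $\R^4$, whose kernel is a line $\R v$. Let $r_1\in\R^3\otimes v$. Then $\lambda(r_1R_2)=0$, and the form $r\mapsto\lambda(r_1r)$ on $R_1$ vanishes on $\R^3\otimes v$. Every form on $R_1$ with this last property can be written $r\mapsto\lambda(r_2r)$ with $r_2\in R_2$. So $r_1-r_2\in J$ for some $r_2$. Letting $\lambda$ vary, we see that in case (R) the ideal $F$ projects onto $R_1\times R_1$. Since $R_1^3\neq0$, we have $[F,[F,F]]\neq0$, although a natural tangential star product exists.

\medskip
Finally, the problems (R) and (A) have different answers, even for nilpotent Lie algebras. A star product which restricts to all the orbits of $\g$ induces one on the dual of each quotient of $\g$, because this dual is a union of orbits. Now let $V$ be a faithful nilpotent module over $\g_{5,4}$, with sufficiently many copies for generic elements of $V^*$ to have trivial stabilizer, and put $\g=\g_{5,4}\ltimes V$. The generic stabilizers of $\g$ lie in the abelian ideal $V$, hence so does $F$ in case (R). Therefore $\g^*$ has a natural star product which restricts to the regular orbits. But no differential star product restricts to all its orbits, because of the quotient $\g_{5,4}$.

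\vskip1cm
\centerline{\bf References}
\smallskip

\noindent 1. Arnal, D., Cahen, M. and Gutt, S.: Deformations on coadjoint orbits, {\sl J. Geom. Phys.} {\bf 3} (1986), 327--351.

\noindent 2. Asin Lares, S.: On tangential properties of the Gutt star-product, {\sl J. Geom. Phys.} {\bf 24} (1998), 164--172.

\noindent 3. Bayen, F., Flato, M., Fronsdal, C., Lichnerowicz, A. and Sternheimer, D.: Deformation theory and quantization, {\sl Ann. Phys.} {\bf 111} (1978), 61--151.

\noindent 4. Bursztyn, H., Lima, H. and Meinrenken, E.: Splitting theorems for Poisson and related structures, {\sl J. Reine Angew. Math.} {\bf 754} (2019), 281--312.

\noindent 5. Cahen, M. and Gutt, S.: An algebraic construction of $*$-product on the regular orbits of semi-simple Lie groups, in {\sl Gravitation and Geometry}, Bibliopolis, Naples (1987), 71--82.

\noindent 6. Cahen, M., Gutt, S. and Rawnsley, J.: On tangential star products for the coadjoint Poisson structure, {\sl Comm. Math. Phys.} {\bf 180} (1996), 99--108.

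\noindent 7. Corwin, L. and Greenleaf, F.P.: {\sl Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge University Press (1990).

\noindent 8. Fioresi, R., Levrero, A. and Lled\'o, M.A.: Algebraic and differential star products on regular orbits of compact Lie groups, arXiv:math/0011172.

\noindent 9. Gammella, A.: Tangential star products, arXiv:math/0207191.

\noindent 10. Gordan, P. and Noether, M.: Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet, {\sl Math. Ann.} {\bf 10} (1876), 547--568.

\noindent 11. Gutt, S.: An explicit $*$-product on the cotangent bundle of a Lie group, {\sl Lett. Math. Phys.} {\bf 7} (1983), 249--258.

\noindent 12. Gutt, S. and Rawnsley, J.: Natural star products on symplectic manifolds and quantum moment maps, {\sl Lett. Math. Phys.} {\bf 66} (2003), 123--139.

\noindent 13. Kandri-Rody, A. and Weispfenning, V.: Non-commutative Gr\"obner bases in algebras of solvable type, {\sl J. Symbolic Comput.} {\bf 9} (1990), 1--26.

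\noindent 14. Karabegov, A.: Formal symplectic groupoid of a deformation quantization, {\sl Comm. Math. Phys.} {\bf 258} (2005), 223--256.

\noindent 15. Kontsevich, M.: Deformation quantization of Poisson manifolds, {\sl Lett. Math. Phys.} {\bf 66} (2003), 157--216.

\noindent 16. Lichnerowicz, A.: Vari\'et\'es de Poisson et feuilletages, {\sl Ann. Fac. Sci. Toulouse} {\bf 4} (1982), 195--262.

\noindent 17. Masmoudi, M.: {\sl Star-produits sur les vari\'et\'es de Poisson}, Th\`ese, Universit\'e de Metz (1992).

\noindent 18. Ooms, A.I.: On certain maximal subfields in the quotient division ring of an enveloping algebra, {\sl J. Algebra} {\bf 230} (2000), 694--712.

\noindent 19. Palais, R.S.: A global formulation of the Lie theory of transformation groups, {\sl Mem. Amer. Math. Soc.} {\bf 22} (1957).

\noindent 20. Weinstein, A.: Tangential deformation quantization and polarized symplectic groupoids, in {\sl Deformation Theory and Symplectic Geometry (Ascona, 1996)}, Kluwer, Dordrecht (1997), 301--314.

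\end{document}
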